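\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\Gsup}{\overline{\Gamma}}
\newcommand{\Ginf}{\underline{\Gamma}}
\newcommand{\GLsup}{\overline{\Gamma}_{\mathcal{L}}}
\newcommand{\GLinf}{\underline{\Gamma}_{\mathcal{L}}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Edit distance exponents for irrational rotations\\ from one Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Code the orbits of an irrational rotation $x\mapsto x+\alpha$ by their visits to an interval $[0,\beta)$. For every $\alpha$ and almost every $\beta$, Best and Peres found the upper and lower growth exponents of the edit distance between two codings, both for the farthest pair and for a typical pair. We give a short proof of their theorem. The lower bound for the farthest pair comes from the effect of one deletion on an exponential sum. The triangle inequality then carries this bound over to typical pairs.
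\end{abstract}

\section{Introduction}

Levenshtein's edit distance \cite{levenshtein} compares words by counting insertions and deletions. By the work of Feldman \cite{feldman} and Katok \cite{katok}, two orbits of an irrational rotation, coded by an interval up to time $N$, are at edit distance $o(N)$. Best and Peres \cite{bp} recently determined how the rate of growth depends on the rotation angle. This note gives a simpler proof of their main result.

For words $w,\tilde w$ of the same length, the \textbf{edit distance} $\mathrm{d}_E(w,\tilde w)$ is the least $r$ such that deleting $r$ letters from each can make them equal. Let $\T:=\R/\Z$, with Lebesgue measure $\leb$, and let $\|x\|$ denote the distance from $x$ to the nearest integer. Given $\alpha\in\R\smallsetminus\Q$ and $\beta\in(0,1)$, put
\[
\xi_n(x):=\mathbf 1_{[0,\beta)}(x+n\alpha \bmod 1),\qquad
\xi_{[0,N)}(x):=\xi_0(x)\cdots\xi_{N-1}(x),
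\]
and define
\[
d_N(x,y):=\mathrm{d}_E\bigl(\xi_{[0,N)}(x),\xi_{[0,N)}(y)\bigr),\qquad
D_N:=\max_{x,y\in\T}d_N(x,y).
\]
Thus $D_N$ is the diameter of the set of codings of length $N$. The \textbf{diameter exponents} $\Gsup$ and $\Ginf$ are the limsup and liminf of $\log D_N/\log N$. The \textbf{typical exponents} $\GLsup$ and $\GLinf$ are the almost-everywhere values of the limsup and liminf of $\log d_N(x,y)/\log N$; see Section~\ref{sec:edit}.

Finally, let $\rho=\rho(\alpha):=\mu(\alpha)-1\in[1,\infty]$. Here the \textbf{irrationality exponent} $\mu(\alpha)$ is the supremum of those $\mu$ such that $|\alpha-p/q|<q^{-\mu}$ for infinitely many fractions $p/q$.

\begin{introtheorem}[Best--Peres {\cite[Theorem 1]{bp}}]\label{thm:main}
For each irrational $\alpha$, all $\beta$ in a set $G_\alpha\subset(0,1)$ of full measure satisfy
\[
\Gsup=\GLsup=\frac{\rho}{\rho+1},\qquad
\Ginf=\frac12,\qquad
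\GLinf=\min\Bigl\{\frac12,\frac1\rho\Bigr\}.
\]
If $\rho=\infty$, read $\rho/(\rho+1)$ as $1$ and $1/\rho$ as $0$.
\end{introtheorem}

We derive all four lower bounds from the following inequality.

\begin{introproposition}\label{prop:key}
For all irrational $\alpha$, all $\beta\in(0,1)$ and all integers $h,N\ge1$,
\[
D_N\ \ge\ \frac{\|h\beta\|}{10}\,\min\Bigl\{\frac Nh,\ \frac1{\|h\alpha\|}\Bigr\}.
\]
\end{introproposition}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The set $G_\alpha$ is given explicitly in \eqref{eq:G}. Our lower bounds for typical pairs hold for \emph{every} pair $(x,y)$ whose difference $y-x$ lies outside a null set.
\item The paper \cite{bp} also studies when exceptional $\beta$ exist, and treats tori of higher dimension. We do not reprove those results.
\end{enumerate}

\subsection{Related results}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Its lower bounds \cite[Sections 5--8]{bp} study the blocks that an optimal matching leaves intact, and the shifts of those blocks. Write $q_m$ for the continued fraction denominators of $\alpha$. A count of blocks at the two scales $q_m$ and $q_{m+1}$ leads to \cite[Corollary 7.6]{bp}:
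\[
\|q_m\beta\|\le 20\Bigl(\frac{D_Nq_m}{N}+\frac{D_N}{q_{m+1}}+\frac{q_m}{q_{m+1}}\Bigr)\qquad(N\ge q_m).
\]
This is the closest predecessor of Proposition~\ref{prop:key}. Because of its last term, it says nothing when $q_{m+1}/q_m$ is small. Those scales are handled in \cite{bp} by a second method, which identifies the points sharing a coding and then applies a first-moment estimate. Proposition~\ref{prop:key} has no such term, and we need neither the block count nor the second method.

The upper bounds below follow the ideas of \cite[Section 4]{bp}. We have only shortened the arguments and removed the use of the three-gap theorem. The idea of discarding those $\beta$ for which $\|q_m\beta\|$ is too small also comes from \cite{bp}.

Our tools have precedents elsewhere. The exponential sums of Section~\ref{sec:diam} are twisted Birkhoff sums, as in Wiener and Wintner \cite{ww}. Deletions were studied through the generating polynomial of a word, evaluated on the unit circle near $1$, by Nazarov and Peres \cite{np} and by De, O'Donnell and Servedio \cite{dos} in trace reconstruction. Identity \eqref{eq:one} is analogous to the computation in \cite{levenshtein} of how a deletion changes the checksum $\sum_n nw_n$. Lemma~\ref{lem:ball} is a weak relative of the sumset inequality of Raikov, Macbeath and Kneser (see \cite{tao}), and we prove it directly by a standard packing argument.

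\section{Organization and heuristics}

Section~\ref{sec:background} lists the standard facts we use, and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:diam} proves Proposition~\ref{prop:key} and the lower bounds for the diameter. Section~\ref{sec:typical} passes to typical pairs and completes the proof of Theorem~\ref{thm:main}.

Here is the idea behind Proposition~\ref{prop:key}. Weight the $n$th letter of a coding by $\lambda^n$, where $\lambda=e^{-2\pi ih\alpha}$. The $h$th Fourier mode of $\mathbf 1_{[0,\beta)}$ then adds up coherently, so the weighted sum reaches a size $M$ of order at least $N\|h\beta\|/h$. A deletion removes one term and turns the later terms through the angle $2\pi\|h\alpha\|$. It therefore moves the sum by $O(1+\|h\alpha\|M)$, and moving the sum a distance $M$ takes at least of order $\min\{M,1/\|h\alpha\|\}$ edits.

\section{Background material}\label{sec:background}

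From now on, $\alpha\notin\Q$ is fixed, and $\beta\in(0,1)$ is arbitrary unless stated otherwise.

\subsection{Continued fractions}

Let $p_m/q_m$, $m\ge1$, be the convergents of $\alpha$. We call the integers $q_1<q_2<\cdots$ the \textbf{denominators}. They grow at least exponentially, $p_m$ and $q_m$ are coprime, and
\begin{equation}\label{eq:cf}
|q_m\alpha-p_m|<\frac1{q_{m+1}},\qquad
\rho=\limsup_{m\to\infty}\frac{\log q_{m+1}}{\log q_m};
\end{equation}
see \cite{khintchine} and, for the last formula, \cite{bugeaud,sondow}. Fix an infinite set $\mathcal M\subset\N$ along which $\log q_{m+1}/\log q_m\to\rho$. By considering the index $m$ with $q_m<T\le q_{m+1}$, we see that
\begin{equation}\label{eq:window}
\text{if }\rho<\sigma<\infty,\text{ then }[T,T^\sigma]\text{ contains a denominator for all large }T.
\end{equation}

\subsection{Edit distance}\label{sec:edit}

The function $d_N$ is a pseudometric on $\T$, and $d_N(x,y)$ is at most the number of $n\in[0,N)$ with $\xi_n(x)\ne\xi_n(y)$. For integers $\ell\ge0$,
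\begin{align}
d_N(x,x+\ell\alpha)&\le\ell, \label{eq:shift}\\
d_K(x+\ell\alpha,y+\ell\alpha)&\le d_N(x,y)\qquad\text{if }K+\ell\le N. \label{eq:restrict}
\end{align}
The first inequality holds because the two codings overlap in all but $\ell$ letters. For the second, note that removing the first letter of both words, or the last letter of both, shortens a longest common subsequence by at most one. So it cannot increase the edit distance. In particular, $d_N(x,y)$ and $D_N$ are nondecreasing in $N$. Editing two halves separately gives $D_{2N}\le2D_N$.

If $x\ne y$, then $d_N(x,y)\ge1$ for large $N$, because orbits are dense. Hence, by \eqref{eq:shift}, the limsup and liminf of $\log d_N(x,y)/\log N$ are almost everywhere unchanged when $\alpha$ is added to either variable. Since the rotation is ergodic, both are almost everywhere constant.

\section{Upper bounds via approach-and-follow}\label{sec:upper}

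The method of \cite{bp} is to advance one orbit until it is near the other, and then to compare the two letter by letter. We will use both steps again in Section~\ref{sec:typical}.

\begin{lemma}\label{lem:af}
Let $q$ be a denominator, let $x,y\in\T$, and let $N\in\N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some integer $\ell\in[0,q)$ satisfies $\|x+\ell\alpha-y\|<1/q$.
\item If $\|x-y\|<1/q$, then $d_N(x,y)\le4\lceil N/q\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p/q$ be the corresponding convergent. For $0\le n<q$, the points $np/q$ run through all multiples of $1/q$ in $\T$. By \eqref{eq:cf}, the errors $n(\alpha-p/q)$ lie all in $[0,1/q)$ or all in $(-1/q,0]$. So, given $q$ consecutive points of any orbit, we can cut $\T$ into $q$ half-open arcs of length $1/q$ that contain one point each. This proves (a). It also shows that an arc of length less than $1/q$ contains at most two of these points.

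For (b), let $J$ be a closed arc of length $\|x-y\|$ joining $x$ and $y$. If $\xi_n(x)\ne\xi_n(y)$, then $J+n\alpha$ contains $0$ or $\beta$, that is, $n\alpha\in(-J)\cup(\beta-J)$. This happens for at most four of any $q$ consecutive values of $n$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\beta\in(0,1)$, we have $\Ginf\le1/2$, $\Gsup\le\rho/(\rho+1)$ and $\GLinf\le1/\rho$.
\end{theorem}

\begin{proof}
\textbf{The diameter.} By Lemma~\ref{lem:af} and \eqref{eq:shift}, every denominator $q$ satisfies
\[
D_N\le q-1+4\lceil N/q\rceil\le4(q+N/q).
\]
Taking $N=q^2$ gives $\Ginf\le1/2$. The bound on $\Gsup$ is trivial if $\rho=\infty$. Otherwise, let $\sigma>\rho$. For large $N$, \eqref{eq:window} provides a denominator in $[N^{1/(\sigma+1)},N^{\sigma/(\sigma+1)}]$, so $D_N\le8N^{\sigma/(\sigma+1)}$. Now let $\sigma\downarrow\rho$.

\medskip\noindent
\textbf{Typical pairs.} For large $m\in\mathcal M$, write $p/q=p_m/q_m$ and $N=\lfloor q_{m+1}/10\rfloor$. Let $A_m$ be the set of $(x,y)\in\T^2$ with
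\[
\|qy\|>\tfrac15,\qquad\|q(y-\beta)\|>\tfrac15,\qquad\|q(x-y)\|\le\tfrac1{10}.
\]
By Fubini's theorem, $A_m$ has measure at least $\frac15\cdot\frac15$. Let $(x,y)\in A_m$. The third condition gives an integer $\ell\in[0,q)$ with $\|x+\ell p/q-y\|\le1/(10q)$. Also $N|\alpha-p/q|<1/(10q)$. So for $0\le n<N-\ell$, both $x+(n+\ell)\alpha$ and $y+n\alpha$ are within $1/(5q)$ of $y+np/q$. By the first two conditions, this last point is farther than $1/(5q)$ from $0$ and from $\beta$. Hence $\xi_{n+\ell}(x)=\xi_n(y)$ for these $n$, and $d_N(x,y)\le\ell<q$.

The pairs lying in infinitely many $A_m$ form a set of measure at least $1/25$, and $\log q/\log N\to1/\rho$ along $\mathcal M$. Since the liminf exponent is almost everywhere constant, $\GLinf\le1/\rho$.
\end{proof}

\section{Lower bounds on diameter exponents}\label{sec:diam}

\subsection{Exponential sums and deletions}

Fix $h\in\N$ and put $\lambda:=e^{-2\pi ih\alpha}$, so that $|\lambda-1|\le2\pi\|h\alpha\|$. For a binary word $w=w_0\cdots w_{k-1}$, possibly empty, define
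\[
S(w):=\sum_{n=0}^{k-1}(w_n-\beta)\lambda^n .
\]

\begin{lemma}\label{lem:delete}
Suppose that $|S(v)|\le M$ for every suffix $v$ of $w$. If $w'$ is obtained from $w$ by deleting $r$ letters, then $|S(w)-S(w')|\le r\,(1+2\pi\|h\alpha\|M)$.
\end{lemma}

\begin{proof}
For a word $u$ of length $j$, a letter $a$ and a word $v$,
\begin{equation}\label{eq:one}
S(uav)-S(uv)=\lambda^{j}\bigl(a-\beta+(\lambda-1)S(v)\bigr).
\end{equation}
Perform the $r$ deletions from left to right. At each step, the word $v$ following the deleted letter is still a suffix of $w$. So \eqref{eq:one} has modulus at most $1+|\lambda-1|M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume $\|h\beta\|>0$. Write
\[
S_k(x):=S\bigl(\xi_{[0,k)}(x)\bigr),\qquad M:=\max_{1\le k\le N}\ \max_{x\in\T}|S_k(x)| .
\]
The substitution $z=x+n\alpha$ shows that the $N$ terms of $S_N$ all have the same $h$th Fourier coefficient. Therefore
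\begin{equation}\label{eq:Mlarge}
M\ \ge\ \Bigl|\int_\T S_N(x)e^{-2\pi ihx}\,dx\Bigr|
=N\Bigl|\int_0^\beta e^{-2\pi ihz}\,dz\Bigr|
=\frac{N|\sin\pi h\beta|}{\pi h}\ \ge\ \frac{2N\|h\beta\|}{\pi h}.
\end{equation}

Choose $k\le N$ and $x$ with $|S_k(x)|=M$. Since $\int_\T S_k(y)\,dy=0$, some $y$ satisfies $|S_k(x)-S_k(y)|\ge M$. The words $\xi_{[0,k)}(x)$ and $\xi_{[0,k)}(y)$ can be made equal by at most $D_N$ deletions from each. A suffix of a coding is the coding of another point, so Lemma~\ref{lem:delete} applies to both words and gives
\[
M\ \le\ 2D_N\bigl(1+2\pi\|h\alpha\|M\bigr).
\]
Multiply by $\|h\beta\|/M$, and use \eqref{eq:Mlarge} and $\|h\beta\|\le1/2$. This yields
\[
\|h\beta\|\ \le\ \pi D_N\Bigl(\frac hN+2\|h\alpha\|\Bigr)
\ \le\ 10D_N\max\Bigl\{\frac hN,\|h\alpha\|\Bigr\}.\qedhere
\]
\end{proof}

\subsection{The set of good parameters}

Define
\begin{equation}\label{eq:G}
G_\alpha:=\bigl\{\beta\in(0,1):\text{for each }\eps>0,\ \|q_m\beta\|\ge q_m^{-\eps}\text{ for all large }m\bigr\}.
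\end{equation}
The set of $\beta$ with $\|q_m\beta\|<q_m^{-\eps}$ has measure at most $2q_m^{-\eps}$, which is summable in $m$. Applying the Borel--Cantelli lemma for each rational $\eps>0$ shows that $G_\alpha$ has full measure.

\begin{theorem}\label{thm:diam}
If $\beta\in G_\alpha$, then, as $N\to\infty$ and $m\to\infty$ respectively,
\begin{equation}\label{eq:diam}
D_N\ge N^{1/2-o(1)}\qquad\text{and}\qquad D_{q_mq_{m+1}}\ge q_{m+1}^{1-o(1)} .
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:key} with $h=q_m$, together with \eqref{eq:cf}, gives $D_N\ge q_m^{-o(1)}\min\{N/q_m,q_{m+1}\}$, uniformly in $N$. For the first bound, choose $m$ with $q_m\le\sqrt N<q_{m+1}$. For the second, take $N=q_mq_{m+1}$.
\end{proof}

\section{Lower bounds for typical pairs}\label{sec:typical}

\subsection{From the diameter to a given pair}

We compare $d_N(x,y)$ with the diameter through the intermediate quantity
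\[
\Phi_K(t):=\max_{z\in\T}d_K(z,z+t)\qquad(t\in\T).
\]
It is a step function of $t$, since $\xi_{[0,K)}$ is constant on each arc of a finite partition of $\T$. It is nondecreasing in $K$, with $\Phi_K(0)=0$ and $\max_t\Phi_K(t)=D_K$. The triangle inequality for $d_K$ gives
\begin{equation}\label{eq:subadd}
|\Phi_K(s+t)-\Phi_K(s)|\le\Phi_K(t).
\end{equation}

The first lemma uses the fact that the orbit of a pair passes close to every pair with the same difference.

\begin{lemma}\label{lem:pair}
Let $K\le N$, and let $q\le N$ be a denominator. Then, for all $x,t\in\T$,
\[
d_{2N}(x,x+t)\ \ge\ \Phi_K(t)-8\lceil K/q\rceil .
\]
\end{lemma}

\begin{proof}
Given $z\in\T$, use Lemma~\ref{lem:af}(a) to find $\ell\in[0,q)$ such that $x':=x+\ell\alpha$ satisfies $\|x'-z\|<1/q$. By Lemma~\ref{lem:af}(b), both $d_K(z,x')$ and $d_K(x'+t,z+t)$ are at most $4\lceil K/q\rceil$. By \eqref{eq:restrict}, $d_K(x',x'+t)\le d_{2N}(x,x+t)$. Adding these three bounds gives $d_K(z,z+t)\le d_{2N}(x,x+t)+8\lceil K/q\rceil$.
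\end{proof}

The second lemma says that $\Phi_K$ is rarely much smaller than its maximum.

\begin{lemma}\label{lem:ball}
For $K\in\N$ and $L\ge0$, the set $A:=\{t\in\T:\Phi_K(t)\le L\}$ satisfies $D_K\,\leb(A)\le2L+4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:af}(b), applied with a denominator $q\ge K$, shows that $\Phi_K(t)\le4$ when $\|t\|<1/q$. Walk from $0$ to a maximum point of $\Phi_K$ in steps shorter than $1/q$. By \eqref{eq:subadd}, each step changes $\Phi_K$ by at most $4$. So for every real $r\in[0,D_K]$ there is an $s\in\T$ with $|\Phi_K(s)-r|\le2$. By \eqref{eq:subadd} again, $|\Phi_K-r|\le L+2$ on $s+A$. Hence
\[
\leb(A)\ \le\ \leb\{u\in\T:|\Phi_K(u)-r|\le L+2\}.
\]
Integrate over $r\in[0,D_K]$. By Fubini's theorem, the right side integrates to at most $2(L+2)$.
\end{proof}

\begin{theorem}\label{thm:typical}
Let $\beta\in G_\alpha$. For almost every $t\in\T$ and every $x\in\T$,
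\[
\liminf_{N\to\infty}\frac{\log d_N(x,x+t)}{\log N}\ge\min\Bigl\{\frac12,\frac1\rho\Bigr\}
\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{\log d_N(x,x+t)}{\log N}\ge\frac\rho{\rho+1}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ball}, the set of $t$ with $\Phi_{2^j}(t)\le D_{2^j}/j^2$ has measure at most $2/j^2+4/D_{2^j}$. This is summable in $j$ by \eqref{eq:diam}, so almost every $t$ lies in only finitely many of these sets. Fix such a $t$, which is necessarily nonzero. For large $j$ and $2^j\le K<2^{j+1}$, we have $\Phi_K(t)\ge\Phi_{2^j}(t)>D_{2^j}/j^2\ge D_K/(2j^2)$. So \eqref{eq:diam} passes from the diameter to $\Phi_K(t)$:
\begin{equation}\label{eq:Phi}
\Phi_K(t)\ge K^{1/2-o(1)}\qquad\text{and}\qquad\Phi_{q_mq_{m+1}}(t)\ge q_{m+1}^{1-o(1)} .
\end{equation}
It remains to choose $K$ and $q$ in Lemma~\ref{lem:pair}.

\medskip\noindent
\textbf{The liminf.} Since $d_N(x,x+t)\ge1$ for large $N$, we may assume $\rho<\infty$. Fix $0<\gamma<\gamma'<\min\{1/2,1/\rho\}$. For large $N$, \eqref{eq:window} provides a denominator $q\in[N^{\gamma'},N]$. With $K=\lfloor N^{2\gamma}\rfloor\le N$, Lemma~\ref{lem:pair} and \eqref{eq:Phi} give
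\[
d_{2N}(x,x+t)\ \ge\ N^{\gamma-o(1)}-8N^{2\gamma-\gamma'}-8\ =\ N^{\gamma-o(1)},
\]
because $2\gamma-\gamma'<\gamma$. Monotonicity covers the odd lengths. So the liminf is at least $\gamma$, which can be taken arbitrarily close to $\min\{1/2,1/\rho\}$.

\medskip\noindent
\textbf{The limsup.} If $\rho=1$, the bound just proved suffices. If $\rho>1$, take $N=K=q_mq_{m+1}$ and $q=q_{m+1}$, with $m\to\infty$ in $\mathcal M$. Then $q_m=q_{m+1}^{1/\rho+o(1)}$, so Lemma~\ref{lem:pair} and \eqref{eq:Phi} give
\[
d_{2N}(x,x+t)\ \ge\ q_{m+1}^{1-o(1)}-8q_m\ =\ q_{m+1}^{1-o(1)}\ =\ N^{\rho/(\rho+1)-o(1)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\beta$ belong to the full-measure set $G_\alpha$ of \eqref{eq:G}. If $(x,y)$ is uniform in $\T^2$, then $y-x$ is uniform in $\T$, so Theorem~\ref{thm:typical} applies to almost every pair. Combining it with Theorem~\ref{thm:upper} and $d_N\le D_N$, we obtain
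\[
\frac\rho{\rho+1}\le\GLsup\le\Gsup\le\frac\rho{\rho+1},
\qquad
\min\Bigl\{\frac12,\frac1\rho\Bigr\}\le\GLinf\le\min\Bigl\{\Ginf,\frac1\rho\Bigr\}.
\]
Theorems~\ref{thm:upper} and~\ref{thm:diam} give $\Ginf=1/2$, so equality holds throughout. \qed

\section{An open problem}

Best and Peres \cite[Theorem 2(a)]{bp} show that the conclusion of Theorem~\ref{thm:main} holds for every $\beta$ when $\rho\le(1+\sqrt5)/2$. Proposition~\ref{prop:key} cannot give this. For the Sturmian coding $\beta=-\alpha\bmod1$, we have $\|h\beta\|=\|h\alpha\|$, so its right side is at most $1/10$. Is there another statistic of words, equally stable under deletions, that detects the threshold at the golden mean?

\end{document}
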